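\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\def\D{\mathcal{D}}
\def\Sm{\mathcal{S}}
\def\O{\mathcal{O}}
\def\eps{\varepsilon}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Separating many cells in disk arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given weighted disks and colored points in the plane, we want to retain disks of minimum total weight so that points of different colors lie in different cells. Two special cases have received attention:
\begin{itemize}
\item[(i)] separating every two of the points, for which the best known ratio is $9+\eps$, for unweighted disks;
\item[(ii)] separating the points from infinity, for which the best known ratio is $\O(\log n)$, or $\O(1)$ for unit disks.
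\end{itemize}
We give the first approximation scheme for these problems. It computes a $(1+\eps)$-approximation in time $n^{\O(\eps^{-3}\log^{10}n)}$, for arbitrary radii, weights and colors. Hence the problems are not APX-hard, unless NP has quasi-polynomial algorithms. For weighted segments, in contrast, separation is APX-hard.
\end{abstract}

\section{Introduction}

Let $\D$ be a set of closed disks in $\mathbb{R}^2$ with weights $w(D)\ge 0$. Let $P$ be a set of colored points, none of which lies in a disk, and let $n=|\D|+|P|$. The {\sc Cells-Separation} problem asks for a set $F\subseteq\D$ of minimum weight such that any two points of different colors lie in different components of $\mathbb{R}^2\setminus\bigcup F$. If the disks are the ranges of sensors, $F$ is a cheapest set of sensors that notices every trip between sites of different kinds.

When all colors are distinct, this is {\sc Points-Separation}. When there are two colors, one of them used only by a point far from all disks, it is {\sc Enclosing-Points}.

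Alt, Cabello, Giannopoulos and Knauer~\cite{ACGK} showed that two points can be separated optimally by segments in polynomial time. At the same time, Gibson, Kanade and Varadarajan~\cite{GKV} gave a constant-factor approximation for separating many points by unweighted disks. To our knowledge, it has been open since then whether the ratio can be made arbitrarily close to $1$, even for unit disks.

\medskip\noindent
{\bf Our results.} We show that {\sc Cells-Separation} has a deterministic quasi-polynomial time approximation scheme (Theorem~\ref{thm:main}). Nothing is assumed about the radii, the weights, the number of colors, or the number of disks through a point. For weighted segments the problem contains {\sc Vertex Cover} (Theorem~\ref{thm:seg}), so the scheme cannot be extended to them.

The algorithm cuts the plane recursively along closed curves that have short descriptions. There are two difficulties. A curve may pass through many cells of the optimal solution, so we cannot guess the colors along it. We could instead cover the curve by disks, but many disks of the optimal solution may still be needed on both of its sides.

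To deal with both, we guess a small sample of the optimal solution and build the curve from shortest paths to the sample. Close to the sample such a path is cheap to cover. Far from the sample it can be surrounded by a curve that no disk of the solution crosses. The disks needed on both sides are controlled with the power diagram. Shortest paths through overlapping disks can cross each other, so they do not define a planar Voronoi diagram. We therefore prove a separator lemma that allows the paths to cross (Lemma~\ref{le:sep}).

The scheme is not polynomial, and we leave open whether a PTAS exists. We also do not settle the complexity of \emph{connecting} two cells among unit disks, which~\cite{ACGK} mentions as unknown.

\medskip\noindent
{\bf Related work.} {\sc Points-Separation} is NP-hard for unit disks, and the best known ratio for unweighted disks is $9+\eps$~\cite{GKPVV}. Cabello and Giannopoulos~\cite{CG} solved the case of two points for general curves. Kumar et al.~\cite{KLSSX} gave exact algorithms for $k$ points that take time $n^{\O(k)}$ in general and $n^{\O(\sqrt k)}$ for pseudodisks. For {\sc Enclosing-Points}, Chan, He and Xue~\cite{CHX} obtained ratio $\O(1)$ for unit disks and $\O(\log n)$ for disks.

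The analogous problem without overlaps, planar multiway cut, has a PTAS~\cite{BHKM}. Kisfaludi-Bak and Marx~\cite{KM} recently gave approximation schemes for Steiner tree and subset TSP on intersection graphs such as unit disk graphs.

Recursing on a guessed separator that is cheap for the optimum is the method of Adamaszek, Har-Peled and Wiese~\cite{AHW}. Mustafa, Raman and Ray~\cite{MRR} applied it to covering by pseudodisks. Combining a sample of the optimum with shortest paths in a planar graph is an idea of Pilipczuk, van Leeuwen and Wiese~\cite{PLW}, who build on~\cite{MP}. Cohen-Addad~\cite{CA} used guessed decompositions for network design. The layering in Lemma~\ref{le:sep} follows Lipton and Tarjan~\cite{LT}, and our sample is an $\eps$-net~\cite{HW}.

\section{Separating many cells}

We fix $0<\eps\le 1$ and assume $\eps\ge 1/n$, since otherwise we can try all subsets of $\D$. We set up a discrete version of the problem, describe the algorithm, and then prove its guarantee.

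\paragraph{Cores.}
The \emph{power} of a point $y$ with respect to a disk with center $c$ and radius $r$ is $|y-c|^2-r^2$. Number the disks. Write $D\prec_y D'$ if $y$ has smaller power with respect to $D$ than to $D'$, or the powers are equal and $D$ has the smaller number. The difference of two powers is an affine function of $y$, so the set $\{y\mid D\prec_y D'\}$ is convex. Moreover, if $D\prec_y D'$ and $y\in D'$, then $y\in D$. Consequently:
\begin{itemize}
\item[(P)] If a segment lies in $D'$ and $D\prec_x D'$ at one of its points $x$, then at one of its endpoints $y$ we have $D\prec_y D'$ and $y\in D$.
\end{itemize}
For $D\in X\subseteq\D$, let $\core(D,X)$ be the set of points $y\in D$ at which $D$ precedes all other disks of $X$. The cores are convex and partition $\bigcup X$.

\paragraph{The triangulation.}
Inside a box containing the input, draw the bounding circles and the radical axes of all pairs of them. Add vertical lines through all intersection points and through the leftmost and rightmost points of the circles. With the exterior of the box, this gives a regular subdivision of the sphere into $n^{\O(1)}$ open faces of dimensions $0$, $1$ and $2$. Every disk and every core is a union of faces.

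Let $\Gamma$ be the barycentric subdivision and $V$ its vertex set. There is a vertex in each face and an edge for each pair of incident faces. The relative interior of an edge lies in the face of larger dimension. We will use three consequences.
\begin{itemize}
\item A disk or core that meets an edge contains one of its endpoints.
\item A disk that meets the relative interior of an edge, or contains both endpoints, contains the edge.
\item The vertices in a disk or core induce a connected subgraph, which lies in that disk or core.
\end{itemize}

A \emph{cycle} is a set of edges in which all degrees are even, and walks are added modulo~$2$. Every cycle is the boundary of exactly two, complementary, sets of triangles, called its \emph{sides}.

\paragraph{Subproblems.}
A subproblem $I=(w,E,u)$ consists of weights $w(D)\in\mathbb{N}\cup\{\infty\}$, a set $E$ of \emph{live} edges, and a penalty $u(t,c)\in\mathbb{N}\cup\{\infty\}$ for each triangle $t$ and color $c$. A triangle is \emph{fixed} if at most one color has finite penalty for it. We require that both triangles at a non-live edge are fixed.

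A \emph{solution} is a pair $(F,\varphi)$, where $F\subseteq \D$ and $\varphi$ colors the triangles, such that every live edge between triangles of different colors lies in a disk of $F$. Its cost is $w(F)+u(\varphi)$, where $u(\varphi)=\sum_t u(t,\varphi(t))$. We only consider solutions of finite cost. Disks of weight $0$ are \emph{free}, and we always include them in $F$.

A live edge is \emph{essential} if it lies in a disk of finite weight but in no free disk. The \emph{size} $m$ of $I$ is the number of essential edges. For every edge $e$ choose once and for all an incident triangle $t(e)$. The \emph{load} of a triangle $t$ is the number of essential edges $e$ with $t(e)=t$.

To \emph{fix} a triangle to a color is to make its other penalties infinite. To \emph{blank} it is to fix it to an arbitrary color and give that color penalty $0$. To \emph{buy} a disk is to pay for it, add it to the output, and make it free.

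The input corresponds to the following subproblem. All edges are live. Each point of $P$ fixes a triangle containing it to its color, and all other penalties are $0$. If $F$ separates the points, we obtain a solution by coloring each triangle according to the cell that contains its interior, and covered triangles arbitrarily. Conversely, let $(F,\varphi)$ be a solution. A path avoiding $\bigcup F$ can be perturbed to avoid $V$, and then it never changes color. So $F$ separates the points.

\paragraph{Holes.}
Let $B\subseteq V$ induce a connected subgraph. A \emph{hole} of $B$ is a component $H$ of $\Gamma-B$. An edge or triangle is \emph{inside} $H$ if all its vertices are in $H$.

Both $H$ and $\Gamma-H$ are connected, so the edges between $H$ and $B$ are dual to a simple cycle. The triangles along this dual cycle, which are those with vertices in both $H$ and $B$, form the \emph{rim} of $H$. The hole is \emph{closed} if all edges between $H$ and $B$ are live, and \emph{open} otherwise.

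The \emph{rim colorings} of a closed hole are the constant ones. The rim of an open hole is cut by the non-live edges into runs, and each run contains a fixed triangle. Its only rim coloring gives each run the color of such a triangle.

We say that $B$ \emph{splits} a disk if the disk has vertices both in and outside $B$. An edge between $H$ and $B$ lies only in disks that $B$ splits. This gives the following.

\begin{lemma}\label{le:rim}
If $(F,\varphi)$ is a solution and $B$ splits no disk of $F$, then $\varphi$ restricts to a rim coloring on the rim of every hole of $B$.
\end{lemma}

\subsection{The algorithm}

We use the parameters
\[
L=c_1\log n,\qquad \alpha=\frac{\eps}{c_2\log n},\qquad s=c_3K\log n,\qquad g=c_4\sqrt s,\qquad K=c_5\,\eps^{-2}\log^5 n .
\]
The constants $c_1,\dots,c_4$ are large enough for the lemmas below. Then $c_5$ is chosen so large that $K\ge 2L$ and
\begin{equation}\label{eq:K}
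g\,(6L+28)\le\alpha K .
\end{equation}
This is possible because the left side is $\O(\sqrt K\log^{3/2}n)$.

\paragraph{Rays.}
Suppose we are given an integer $X\ge 1$ and a nonempty set $\Sm$ of at most $s$ disks, called \emph{samples}. Put
\[
\rho=X/K,\qquad \eta=\rho/n,\qquad R=(L+2)\rho .
\]
A disk is \emph{light} if $w(D)+\eta\le R$. We measure distances on $V$ with two kinds of moves. A \emph{hop} joins two vertices of a light disk $D$ and has length $w(D)+\eta$. A \emph{step} follows an edge of $\Gamma$ and has length $R$. Every move has length between $\eta$ and $R$.

Let $N[D]$ be the set of vertices in $D$ and their neighbors. Let $\dist(v,D)$ be the distance from $v$ to $N[D]$. Put $N=\bigcup_{S\in\Sm}N[S]$ and $d(v)=\min_{S\in\Sm}\dist(v,S)$. In each nonempty $\core(S,\Sm)$ choose a vertex $c_S$.

Each vertex $v$ has a \emph{ray}, which is a walk in $\Gamma$. If $v$ lies in a sample, then it lies in some $\core(S,\Sm)$, and the ray walks inside that core to $c_S$.

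Otherwise take a shortest sequence of moves $v=y_0,\dots,y_k$ ending in $N$. The $y_j$ are the \emph{junctions}. Realize each hop by a path inside its disk. Only the last move can meet $N$, and we let $y_k$ be the first vertex of $N$ on it. So no vertex of the walk up to $y_k$ lies in a sample. The ray continues along one edge into a sample, and then inside a core to its vertex $c_S$.

A \emph{tail} is a suffix of a ray, starting at any of its vertices. There are $n^{\O(1)}$ tails. The \emph{far part} of a tail runs from its start to its last junction with $d\ge 4R$, and is empty if there is no such junction. The rest is the \emph{near part}. The moves of the near part have total length at most $5R$. Its steps, and the edge that enters a sample, are its \emph{plain} edges.

A \emph{tube} of a tail with nonempty far part is the set of vertices within some distance $\lambda\ge 0$ of the far part. A tail has at most $|V|$ tubes. Each tube is connected in $\Gamma$, because a hop on a shortest route to one of its vertices has all vertices of its disk in the tube. A hole of a tube is \emph{large} if more than $(1-\frac1{2g})m$ essential edges are inside it.

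\paragraph{The recursion.}
The procedure ${\rm Solve}(I,W)$ receives a subproblem and an integer $W\ge 0$.

It first tries, as $F$, the free disks together with every set of at most $12$ other disks. For a given $F$, a best coloring is easy to find: join triangles across live edges that lie in no disk of $F$, and choose a best color for each resulting group.

If $m>12$, it also tries, for all $X\in\{1,\dots,W\}$ and all $\Sm$, every tube step and every cycle step as described next. It returns the cheapest solution found, with cost $\infty$ if there is none.

\paragraph{Tube step.}
Choose a tube $B$ that has no large hole and splits no free disk.

For each hole $H$ and rim coloring $\psi$, define a subproblem $I(H,\psi)$. Only the live edges inside $H$ stay live, and the triangles inside $H$ keep their penalties. The rim is fixed to $\psi$ with penalty $0$, and all other triangles are blanked. Call ${\rm Solve}(I(H,\psi),W)$ and let $v(H,\psi)$ be the cost obtained.

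Then modify $I$ into a subproblem $I(B)$.
\begin{itemize}
\item Disks with a vertex outside $B$ get weight $\infty$.
\item For an open hole, fix the rim to its rim coloring, blank the triangles inside, and make the edges inside non-live.
\item For a closed hole, make all edges inside live and set all penalties inside to $0$.
\item For every hole $H$, pick a rim triangle $t$. For each rim coloring $\psi$, add $v(H,\psi)$ to $u(t,\psi(t))$.
\end{itemize}
Call ${\rm Solve}(I(B),\lfloor W/2\rfloor)$. By Lemma~\ref{le:rim}, its answer induces a rim coloring $\psi$ for each hole $H$. Fill each hole with the answer for $I(H,\psi)$, adding the disks of that answer. The result is a solution of $I$ that costs no more than the answer for $I(B)$.

The size of $I(H,\psi)$ is at most $(1-\frac1{2g})m$. The size of $I(B)$ is at most $m$, since its essential edges have both ends in $B$ and were essential in $I$.

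\paragraph{Cycle step.}
Choose at most $g$ tails and at most $g$ single edges whose sum is a cycle $\gamma$ with load at most $3m/4$ on each side. Number the sides $1$ and $2$. The single edges are also called plain. Then proceed as follows.
\begin{itemize}
\item For each tail with nonempty far part, choose a tube $B_i$ with a large hole $H_i$, and fix the rim of $H_i$ to a rim coloring.
\item Fix the two triangles at every plain edge to some colors.
\item Buy the samples and the disks used by hops in the near parts. Call this set $Z$.
\end{itemize}
Partition the live edges that now lie in no free disk into three classes. An edge belongs to $E_0$ if it is not inside some $H_i$. Any other edge $e$ belongs to $E_1$ or $E_2$, according to the side that contains $t(e)$.

Every triangle with edges in two classes is fixed. Indeed, a triangle with an edge in $E_0$ and an edge in another class is on the rim of some $H_i$. A triangle with edges in both $E_1$ and $E_2$ has one of these edges on $\gamma$. That edge lies neither in a far part nor in a bought disk, so it is plain.

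Pay the penalties of the fixed triangles and then set these penalties to $0$. Assign every other triangle to the class of its edges, or to class $0$ if it has no edge in any class. For $j=0,1,2$, let $I_j$ be the subproblem in which the triangles assigned to other classes are blanked, and the live edges are $E_j$ and the previously live edges in free disks.

Call ${\rm Solve}(I_j,W)$ for each $j$. The three answers combine with $Z$ into a solution of $I$. Its cost is at most the sum of their costs and the amounts paid. The size of $I_0$ is at most $g\cdot\frac{m}{2g}=m/2$, and $I_1$ and $I_2$ have size at most $3m/4$.

\medskip
In all the subproblems defined above, both triangles at a non-live edge are fixed, as required.

\begin{lemma}\label{le:time}
If $W\le n^3$, then ${\rm Solve}(I,W)$ takes $n^{\O(\eps^{-3}\log^{10}n)}$ time.
\end{lemma}
\begin{proof}
A recursive call increases neither the size nor $W$. It either halves $W$ or shrinks the size by a factor of at most $1-\frac1{2g}$. So the depth is $\O(g\log n)$. Each call makes $n^{\O(s)}$ choices, and each choice needs polynomial work and polynomially many calls. Finally, $sg\log n=\O(\eps^{-3}\log^{10}n)$.
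\end{proof}

\subsection{Correctness}

We first show that the cycle required by a cycle step exists. The walks in the following lemma may cross each other arbitrarily.

\begin{lemma}\label{le:sep}
Let $V$ be covered by at most $s$ sets $U_j$, each connected in $\Gamma$ and with a distinguished vertex $c_j$. Suppose that for every $j$ and $v\in U_j$ we are given a walk from $v$ to $c_j$. Let the triangles have loads at most $3$, with total $m>12$. Then some sum of $\O(\sqrt s)$ given walks and $\O(\sqrt s)$ edges is a cycle with load at most $3m/4$ on each side.
\end{lemma}
\begin{proof}
Two vertices are joined by a \emph{connector} if they are adjacent or lie in a common set $U_j$. The connector is the edge, or the sum of the two given walks to $c_j$. Fix a vertex $r$. The \emph{level} of $v$ is the least number of connectors leading from $r$ to $v$.

Each $U_j$ meets at most two levels, and they are consecutive. The vertices of level less than $a$ induce a connected subgraph, for every $a\ge 1$. Let $q=\lceil\sqrt s\rceil+1$. Choose a residue modulo $q$ such that at most $2\sqrt s$ of the sets meet the positive levels with this residue. Call these levels \emph{special}.

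Let $a$ be special, and let $C$ be a component of the subgraph induced by the levels at least $a$. Let $\partial C$ be the set of vertices of $C$ with a neighbor outside $C$. They have level $a$. Both $C$ and $\Gamma-C$ are connected, so the edges leaving $C$ are dual to a simple cycle. Consecutive edges along it share a triangle, so $\partial C$ is connected. As $\partial C$ is covered by at most $2\sqrt s$ sets, any two of its vertices are joined by at most $4\sqrt s$ connectors. Choose $r_C\in\partial C$ and a neighbor $r'_C$ of level $a-1$.

For a vertex $v$, let $a$ be the largest special level not exceeding the level of $v$, and let $C(v)$ be the corresponding component that contains $v$. Fewer than $q$ connectors lead from $v$ down to level $a$. The sets they use contain no vertex of lower level, so we stay in $C(v)$. The vertex reached is in $\partial C(v)$, or shares a set $U_j$ with a vertex of level $a-1$. In the second case $U_j$ meets $\partial C(v)$. Hence there is a sum $A_v$ of $\O(\sqrt s)$ connectors leading from $v$ to $r_C$, where $C=C(v)$. Define recursively
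\[
Q_v=A_v+r_Cr'_C+Q_{r'_C}.
\]
If $v$ lies below all special levels, put $C(v)=\Gamma$ and let $Q_v=A_v$ be a sum of at most $q$ connectors from $v$ to $r$.

For each edge $e=xy$, the sum $\gamma_e=Q_x+e+Q_y$ is a cycle. If $C(x)=C(y)$, then $\gamma_e=A_x+e+A_y$. Otherwise one endpoint, say $y$, has a special level $a$, and $x$ has level $a-1$. Let $C=C(y)$. Both $x$ and $r'_C$ have level $a-1$ and are adjacent to $C$, so $C(x)=C(r'_C)$. Therefore
\[
\gamma_e=A_x+e+A_y+r_Cr'_C+A_{r'_C}.
\]
In both cases $\gamma_e$ is a sum of $\O(\sqrt s)$ given walks and edges.

Suppose that every $\gamma_e$ has a side $T_e$ of load less than $m/4$. For a triangle $t$ with edges $e,e',e''$ we have $\gamma_e+\gamma_{e'}+\gamma_{e''}=e+e'+e''$. So the set $T_e+T_{e'}+T_{e''}+\{t\}$, summed modulo $2$, has empty boundary. Its load is less than $3m/4+3<m$, so it is not the whole sphere, and hence it is empty.

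Now add these identities over all triangles $t$. Every $T_e$ occurs twice and cancels. We conclude that the set of all triangles is empty, a contradiction. So some $\gamma_e$ has load at least $m/4$ on both sides.
\end{proof}

We apply the lemma with $U_S$ the set of all vertices on rays that end at $c_S$, and with tails as the given walks. This determines the constant in $g$.

For the next three lemmas, fix a solution $(F,\varphi)$ of $I$ with $X=w(F)\ge 1$. The distances depend on $X$ but not on $\Sm$. Given $\Sm$, the \emph{conflict set} $F_v$ of a vertex $v$ consists of the disks of $F$ that contain $v$ and precede every sample at $v$. If $v$ lies in no sample, these are all the disks of $F$ that contain $v$.

\begin{lemma}\label{le:sample}
There is a nonempty $\Sm\subseteq F$ with $|\Sm|\le s$ that contains all disks of $F$ that are not light and satisfies, for every vertex $v$,
\[
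w(F_v)\le\rho\qquad\text{and}\qquad w(\{D\in F\mid \dist(v,D)<d(v)\})\le\rho .
\]
\end{lemma}
\begin{proof}
For each $v$, consider all prefixes of $F$ sorted by $\dist(v,\cdot)$. Consider also all prefixes of $\{D\in F\mid v\in D\}$ sorted by $\prec_v$. These are $n^{\O(1)}$ sets.

A disk drawn from $F$ with probability proportional to its weight lies in a given set of weight above $\rho$ with probability above $1/K$. So some $\O(K\log n)$ disks hit all prefixes of weight above $\rho$, including $F$ itself. Add the disks of $F$ that are not light. Each weighs more than $\rho$, so there are at most $K$ of them.

The two sets in the statement are prefixes that contain no sample, so they weigh at most $\rho$.
\end{proof}

From now on $\Sm$ is this set. For a tail $\pi$ of a ray with junctions $y_0,\dots,y_k$, let $F_\pi$ be the set of disks $D\in F$ with $\dist(y_j,D)\le d(y_j)/2$ for some $j<k$. If the ray starts in a sample, $F_\pi$ is empty.

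\begin{lemma}\label{le:tube}
Every tail $\pi$ satisfies $w(F_\pi)\le L\rho$. If its far part is nonempty, then it has a tube that splits no disk of $F$ and meets only disks of $F$ that belong to $F_\pi$.
\end{lemma}
\begin{proof}
For $j<k$ we have $\eta\le d(y_j)\le R|V|$, and $R/\eta=(L+2)n$. So these junctions fall into at most $L$ groups, in each of which $d$ ranges within an interval $[r,4r/3)$.

The value $d(y_j)$ is the length of the moves that remain after $y_j$. Two junctions of a group are therefore at distance less than $r/3$. Fix a junction $y$ of the group. If $\dist(y',D)\le d(y')/2$ for some $y'$ in the group, then
\[
\dist(y,D)<r/3+2r/3\le d(y).
\]
By Lemma~\ref{le:sample}, such disks weigh at most $\rho$ in total. Summing over the groups gives $w(F_\pi)\le L\rho$.

Let $\delta(v)$ be the distance from $v$ to the far part. Every vertex of the far part is within distance $R$ of a junction $y$ with $d(y)\ge 4R$. Suppose that $D\in F$ has a vertex with $\delta\le R$. Then $\dist(y,D)\le 2R\le d(y)/2$ for such a junction $y$. Thus $D\in F_\pi$, and $D$ is not a sample, so it is light.

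The values of $\delta$ on the vertices of $D$ span an interval of length at most $w(D)+\eta$. Over all such disks, these intervals have total length at most $L\rho+n\eta<R$. Hence some $\lambda\in[0,R)$ lies in none of them, and $\{v\mid\delta(v)\le\lambda\}$ is the required tube.
\end{proof}

Call a cycle step \emph{faithful} if it uses this $X$ and $\Sm$, uses tubes given by Lemma~\ref{le:tube}, and fixes triangles to their colors under $\varphi$. Lemma~\ref{le:rim} shows that the colors of $\varphi$ on the rims are among those tried.

\begin{lemma}\label{le:share}
In a faithful cycle step there are sets $F_0,F_1,F_2\subseteq F\setminus Z$ such that $F_j$ covers the edges of $E_j$ at which $\varphi$ changes color, and
\[
w(Z)+w(F_0)+w(F_1)+w(F_2)\le(1+\alpha)X .
\]
Here $w$ denotes the weights before buying.
\end{lemma}
\begin{proof}
Let $e\in E_j$ be an edge at which $\varphi$ changes color. It lies in a disk of $F$, so its relative interior lies in $\core(D,F\cup Z)$ for exactly one disk $D$, its \emph{owner}. The owner contains $e$, and so it is not in $Z$. Let $F_j$ be the set of owners of such edges of $E_j$.

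No disk of $F$ is split by $B_i$, so its vertices are either all in $H_i$ or all outside $H_i$. A disk of $F_1\cup F_2$ has all its vertices in every $H_i$, while a disk of $F_0$ does not. So $F_0$ is disjoint from $F_1\cup F_2$. It remains to bound $w(F_1\cap F_2)$.

View $\gamma$ as the collection of curves given by its tails and single edges. Form $\gamma'$ by replacing each hop of a near part, and each final walk inside a core, by the straight segment with the same endpoints. Every replacement takes place inside one disk of $Z$. So two points outside $\bigcup Z$ and off these curves are on the same side of $\gamma'$, in the sense of crossing parity, exactly when they are on the same side of $\gamma$.

Let $D\in F_1\cap F_2$. Choose points $p_1,p_2$ in the relative interiors of edges of $E_1$ and $E_2$ that $D$ owns. They lie outside $\bigcup Z$ and outside the far parts. If one of the two edges is plain, then $\core(D,F\cup Z)$ meets $\gamma'$. Otherwise $p_1$ and $p_2$ are on different sides, and the segment $p_1p_2$ meets $\gamma'$. This segment lies in the core, by convexity.

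Thus $\core(D,F\cup Z)$ meets $\gamma'$ at some point $x$. The point is not on a far part, because $D$ has no vertex in any $B_i$. Three cases remain.
\begin{itemize}
\item The point $x$ is on a plain edge. Then the core contains an endpoint $v$ of that edge, and $D\in F_v$.
\item The point $x$ is on the segment that replaces a hop of a tail $\pi$ in a disk $D'\in Z$. Then $D\prec_xD'$, so by (P) the disk $D$ contains an endpoint $v$ of the segment. If $v$ is a junction other than the last, then $D\in F_\pi$. Otherwise $v$ is the last junction or the first vertex of $\pi$. It lies in no sample, so $D\in F_v$.
\item The point $x$ is on the segment that replaces a walk in $\core(S,\Sm)$. Then $D\prec_xS$. By (P), there is an endpoint $v$ with $v\in D$ and $D\prec_vS$. Since $S$ is the first sample at $v$, we get $D\in F_v$.
\end{itemize}
A near part has at most six plain edges. So each tail accounts for one set $F_\pi$ and at most $16$ conflict sets, and each single edge for two conflict sets. Lemmas~\ref{le:sample} and~\ref{le:tube} give
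\[
w(F_1\cap F_2)\le g(L+18)\rho .
\]
The samples belong to $F$ and to no $F_j$. The other disks of $Z$ weigh at most $5gR=5g(L+2)\rho$. The total is therefore at most $X+g(6L+28)\rho$, which is at most $(1+\alpha)X$ by~\eqref{eq:K}.
\end{proof}

Let $h(m)=\log_{4/3}\max\{m,1\}$.

\begin{lemma}\label{le:ind}
Let $I$ have size $m$, and let $(F,\varphi)$ be a solution of $I$ with $w(F)\le W$. Then ${\rm Solve}(I,W)$ returns a solution of cost at most $(1+\alpha)^{h(m)}w(F)+u(\varphi)$.
\end{lemma}
\begin{proof}
We use induction on $m+W$. If $m\le 12$ or $w(F)=0$, then $\varphi$ needs at most $12$ disks of $F$ that are not free, and the initial search is enough. Otherwise put $X=w(F)$ and $\beta=(1+\alpha)^{h(m)}$, and take $\Sm$ from Lemma~\ref{le:sample}. For every tail with nonempty far part, take the tube from Lemma~\ref{le:tube}. We distinguish two cases.

\emph{One of these tubes, $B$, has no large hole.} Since $F$ contains the free disks, the algorithm tries the tube step for $B$. Each disk of $F$ has its vertices in $B$ or in a single hole. This partitions $F$ into sets $F_B$ and $F_H$.

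By Lemma~\ref{le:rim}, $\varphi$ induces a rim coloring $\psi_H$ for each hole $H$. Recolor the blanked triangles with their prescribed color. Then $\varphi$, with $F_H$ and the free disks, solves $I(H,\psi_H)$. By induction,
\[
v(H,\psi_H)\le\beta\,w(F_H)+u_H,
\]
where $u_H$ is the penalty of $\varphi$ on the triangles inside $H$.

Next, recolor the triangles inside each closed hole with the color of its rim, and those inside each open hole with their prescribed color. With $F_B$, this gives a solution of $I(B)$. Its penalty is $u(\varphi)-\sum_Hu_H+\sum_Hv(H,\psi_H)$. Its weight is an integer at most $L\rho\le W/2$. By induction, the step returns a solution of cost at most
\[
\beta\,w(F_B)+u(\varphi)+\sum_H\beta\,w(F_H)=\beta X+u(\varphi).
\]

\emph{Each of these tubes has a large hole.} Take the cycle from Lemma~\ref{le:sep}. The algorithm tries a faithful cycle step for it. Let $F_0,F_1,F_2$ be as in Lemma~\ref{le:share}. After recoloring the blanked triangles, $\varphi$ with $F_j$ and the free disks solves $I_j$.

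Each penalty of $\varphi$ is either paid in the step or passed to exactly one $I_j$. The three subproblems have size at most $3m/4$. By induction and Lemma~\ref{le:share}, the step returns a solution of cost at most
\[
w(Z)+\frac{\beta}{1+\alpha}\sum_{j=0}^2w(F_j)+u(\varphi)\le\beta X+u(\varphi).\qedhere
\]
\end{proof}

It remains to put the pieces together.

\begin{theorem}\label{thm:main}
For every $0<\eps\le 1$, a $(1+\eps)$-approximation for {\sc Cells-Separation} with weighted disks can be computed deterministically in $n^{\O(\eps^{-3}\log^{10}n)}$ time.
\end{theorem}
\begin{proof}
Guess the largest weight $w^*$ in an optimal solution and discard all heavier disks. If $w^*=0$, return the remaining ones. Otherwise let $\theta=\eps w^*/n$ and replace each weight $w(D)$ by the integer $\lfloor w(D)/\theta\rfloor\le n^2$.

Call ${\rm Solve}(I,n^3)$ on the subproblem that corresponds to the input. Its size is $n^{\O(1)}$, so $(1+\alpha)^{h(m)}\le 1+\eps$ by the choice of $c_2$. By Lemma~\ref{le:ind}, we obtain a separating set whose rounded weight is at most $(1+\eps)\,{\rm OPT}/\theta$. Its original weight is at most
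\[
(1+\eps)\,{\rm OPT}+n\theta\le(1+2\eps)\,{\rm OPT}.
\]
Replacing $\eps$ by $\eps/2$ gives the ratio, and Lemma~\ref{le:time} gives the time.
\end{proof}

\begin{corollary}
{\sc Points-Separation} and {\sc Enclosing-Points} for weighted disks have quasi-polynomial time approximation schemes. Neither is APX-hard, unless ${\rm NP}\subseteq{\rm DTIME}(n^{\operatorname{polylog}n})$.
\end{corollary}

\section{Separating many cells with segments}

The shape of the disks matters in the proof only through the cores. They ensure that few obstacles of a solution are needed on both sides of a cut. Crossing segments have no such decomposition, and a simple reduction shows that the theorem fails for them.

\begin{theorem}\label{thm:seg}
{\sc Points-Separation} for segments with weights $0$ and $1$ is at least as hard to approximate as {\sc Vertex Cover}. In particular, it is APX-hard.
\end{theorem}
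\begin{proof}
Given a graph, represent its vertices by segments of weight $1$ that cross pairwise, with no three through a point. For each edge $xy$, draw a small square around the crossing of the segments of $x$ and $y$. The squares are pairwise disjoint. Each is crossed completely by its two segments and meets no other. Add the sides of the squares with weight $0$. In each square, place two points in opposite sectors of the crossing.

We may assume that a solution retains all sides of all squares. Then points in different squares are separated. The two points in the square of $xy$ are separated exactly when the segment of $x$ or of $y$ is retained. So solutions correspond to vertex covers of the same weight, and {\sc Vertex Cover} is APX-hard~\cite{Has}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHW} A.~Adamaszek, S.~Har-Peled, and A.~Wiese. Approximation schemes for independent set and sparse subsets of polygons. \emph{J. ACM}, 66(4), 2019.

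\bibitem{ACGK} H.~Alt, S.~Cabello, P.~Giannopoulos, and C.~Knauer. Minimum cell connection and separation in line segment arrangements. arXiv:1104.4618, 2011.

\bibitem{BHKM} M.~Bateni, M.~Hajiaghayi, P.~N. Klein, and C.~Mathieu. A polynomial-time approximation scheme for planar multiway cut. In \emph{Proc. SODA}, 2012.

\bibitem{CG} S.~Cabello and P.~Giannopoulos. The complexity of separating points in the plane. \emph{Algorithmica}, 74(2), 2016.

\bibitem{CHX} T.~M. Chan, Q.~He, and J.~Xue. Enclosing points with geometric objects. In \emph{Proc. SoCG}, 2024. arXiv:2402.17322.

\bibitem{CA} V.~Cohen-Addad. Bypassing the surface embedding: approximation schemes for network design in minor-free metrics. In \emph{Proc. STOC}, 2022.

\bibitem{GKPVV} M.~Gibson, G.~Kanade, R.~Penninger, K.~Varadarajan, and I.~Vigan. On isolating points using unit disks. \emph{J. Comput. Geom.}, 7(1), 2016.

\bibitem{GKV} M.~Gibson, G.~Kanade, and K.~Varadarajan. On isolating points using disks. In \emph{Proc. ESA}, 2011.

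\bibitem{Has} J.~H{\aa}stad. Some optimal inapproximability results. \emph{J. ACM}, 48(4), 2001.

\bibitem{HW} D.~Haussler and E.~Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.}, 2, 1987.

\bibitem{KM} S.~Kisfaludi-Bak and D.~Marx. Approximation schemes for subset TSP and Steiner tree on geometric intersection graphs. arXiv:2603.26397, 2026.

\bibitem{KLSSX} N.~Kumar, D.~Lokshtanov, S.~Saurabh, S.~Suri, and J.~Xue. Point separation and obstacle removal by finding and hitting odd cycles. In \emph{Proc. SoCG}, 2022. arXiv:2203.08193.

\bibitem{LT} R.~J. Lipton and R.~E. Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.}, 36(2), 1979.

\bibitem{MP} D.~Marx and M.~Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. In \emph{Proc. ESA}, 2015.

\bibitem{MRR} N.~H. Mustafa, R.~Raman, and S.~Ray. Quasi-polynomial time approximation scheme for weighted geometric set cover on pseudodisks and halfspaces. \emph{SIAM J. Comput.}, 44(6), 2015.

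\bibitem{PLW} M.~Pilipczuk, E.~J. van Leeuwen, and A.~Wiese. Quasi-polynomial time approximation schemes for packing and covering problems in planar graphs. In \emph{Proc. ESA}, 2018.

\end{thebibliography}

\end{document}
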